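\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[Codes from interval direct sum systems]{Nonbinary codes of distance six and eight from interval direct sum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\IS{\mathbb{I}}
\def\mB{\mathcal{B}}
\def\mO{\mathcal{O}}
\def\mP{\mathcal{P}}
\def\fP{\mathfrak{P}}
\def\bv{{\bf v}}
\def\bone{{\bf 1}}

\begin{document}

\begin{abstract}
A basic problem of coding theory is to find the least redundancy of a $q$-ary code of length $n$ and minimum distance $d$, where $q$ and $d$ are fixed and $n$ grows. Let $c(q,d)$ be the coefficient of $\log_q n$ in this redundancy. Its value is now known for $d\le5$. In the first open case $d=6$, the Hamming bound gives $c(q,6)\ge2$, while the best upper bound for general alphabets has been Dumer's $c(q,6)\le3$ for more than thirty years. The recent bound $c(q,d)\le d-3$ of Yekhanin gives the same value.

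In this paper, we show that $3$ is not the answer for any alphabet. We prove that $c(q,6)\le 25/9<2.778$ and $c(q,8)\le135/28<4.822$ for every $q$. In characteristic larger than three, we also obtain linear codes of distance eight with coefficient $5$, improving the coefficient $31/6$ of Yekhanin and Dumer. The codes are described by interval direct sum systems, a variant of the subspace direct sum systems of Liu and Xing. A Moore matrix confines every short dependence in such a system to a line or a plane, and the dependences that remain are removed locally. The exact values of $c(q,6)$ and $c(q,8)$ remain open for $q\ge3$.
\end{abstract}

\maketitle

\section{Introduction}
In many storage systems, a long block of nonbinary symbols suffers only a few errors. One then asks how many check symbols are needed to reach a prescribed minimum distance. For instance, distance six allows one to correct two errors and detect a third.

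Let $A_q(n,d)$ be the largest size of a code of length $n$ and minimum distance at least $d$ over an alphabet of $q$ symbols. The code need not be linear, and $q$ need not be a prime power. Following \cite{YD04}, put
\[
\rho_q(n,d):=n-\log_qA_q(n,d),\qquad c(q,d):=\liminf_{n\to\infty}\frac{\rho_q(n,d)}{\log_qn}.
\]
For $d\ge3$, the Hamming and Varshamov bounds give
\begin{equation}\label{eq:1}
\left\lfloor\frac{d-1}2\right\rfloor\le c(q,d)\le d-2.
\end{equation}
Binary BCH codes meet the lower bound. The present paper is concerned with larger alphabets.

\subsection{Known results}
For a prime power $q$, extended BCH codes show that $c(q,d)\le\lceil(d-2)(q-1)/q\rceil$. This is no better than \eqref{eq:1} once $q\ge d-1$. Dumer \cite{D95} constructed linear codes which give
\begin{equation}\label{eq:2}
c(q,5)\le\frac73\quad\mbox{and}\quad c(q,6)\le3
\end{equation}
for all $q$. Yekhanin and Dumer \cite{YD04} then proved that $c(q,d)\le d-3+\frac1{d-2}$, with linear codes when the characteristic exceeds $d-3$.

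Recently, Yekhanin \cite{Y26} combined BCH checks with a version of Behrend's sphere over number fields. His nonlinear codes give
\begin{equation}\label{eq:3}
c(q,d)\le d-3\qquad(q\ge2,\ d\ge4).
\end{equation}
This determines $c(q,4)=1$ and $c(q,5)=2$, so that $d=6$ is now the first open distance. As noted in \cite{Y26}, at this distance \eqref{eq:3} only recovers \eqref{eq:2}. To the best of our knowledge, the only nonbinary alphabets for which a coefficient below $3$ was known are $q=3$ and $q=4$, where $c(3,6)\le5/2$ and $c(4,6)\le17/6$ (see \cite[Section II]{YD04}). Thus, it was open whether $c(q,6)=3$ for large $q$, and more generally whether \eqref{eq:3}, which is tight for $d=4,5$, is tight for every $d$ once $q$ is large.

\subsection{Our results and comparison}
We answer both questions in the negative. For every fixed $q\ge2$, Theorem \ref{thm:main} states that
\[
\rho_q(n,6)\le\frac{25}9\log_qn+O\big(\sqrt{\log n}\big),\qquad
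\rho_q(n,8)\le\frac{135}{28}\log_qn+O\big(\sqrt{\log n}\big).
\]
The first bound improves the known ones for every $q\ge4$. As far as we know, these are the first bounds below $d-3$ that hold for all alphabets at any distance $d$. Theorem \ref{thm:linear} improves the bound of \cite{YD04} for linear codes of distance eight as well. Table I compares the results.

We do not reach the Hamming bound. What is now known for general $q$ is $2\le c(q,6)\le25/9$ and $3\le c(q,8)\le135/28$. We obtain no improvement for $d=7$ or $d\ge9$.

{\footnotesize
\begin{center}
Table I\\ Coefficient of $\log_qn$ in the redundancy\\ \smallskip
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$d$ & Coefficient & Linear & Restrictions & References\\ \hline
$6$ & $5/2$ & yes & $q=3$ & \cite{D95}\\ \cline{2-5}
 & $17/6\approx2.833$ & & $q=4$ & see \cite[Section II]{YD04}\\ \cline{2-5}
 & $3$ & yes & $q$ is a prime power & \cite{D95}\\ \cline{2-5}
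 & $3$ & & -- & \cite[Theorem 1.1]{Y26}\\ \cline{2-5}
 & $25/9\approx2.778$ & & -- & Theorem \ref{thm:main}(i)\\ \hline
$8$ & $\lceil6(q-1)/q\rceil$ & yes & $q$ is a prime power & BCH codes\\ \cline{2-5}
 & $31/6\approx5.167$ & yes & ${\rm Char}(\F_q)>5$ & \cite{YD04}\\ \cline{2-5}
 & $5$ & & -- & \cite[Theorem 1.1]{Y26}\\ \cline{2-5}
 & $5$ & yes & ${\rm Char}(\F_q)>3$ & Theorem \ref{thm:linear}\\ \cline{2-5}
 & $135/28\approx4.821$ & & -- & Theorem \ref{thm:main}(ii)\\ \hline\hline
\end{tabular}
\end{center}
}
\smallskip
A dash indicates that the bound holds for every $q\ge2$.

\subsection{Our idea and techniques}
Our approach resembles the one by which Liu and Xing \cite{LX21} construct maximally recoverable codes. They use subspaces any $h$ of which form a direct sum, and a Moore matrix turns a dependence over a large field into one over a subfield, which is then excluded locally. We replace each subspace by an interval $\{{\bf 0},\bv,\dots,(q-1)\bv\}$ in a vector space over a large prime field $\F_p$. Then only dependences with small integer coefficients have to be excluded.

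Our vectors are indexed by locators $x\in\F_{p^m}$. For distance six, we use $5m/2+1$ checks of degree at most two over $\F_p$. A Moore matrix shows that a dependence on at most five locators satisfies \emph{every} check of degree at most two. This leaves only four or five locators on an $\F_p$-line. Forbidding four collinear locators by norm forms leaves $p^{5m/6}$ locators, and gives Dumer's coefficient $3$. We treat the two cases separately instead. With small coefficients, a dependence on four locators has only finitely many shapes, and Yekhanin's sphere removes them at a cost of lower order. Norm forms are then needed only against five collinear points, and $p^{9m/10}$ locators survive this step. For distance eight, the Moore matrix confines a dependence to a plane. We show that one cubic check reduces the plane to a line over $\F_{p^2}$.

Several ingredients are not new. The quadratic checks are those of symmetric rank-metric codes \cite{S15}, and their analysis by Moore matrices goes back to \cite{DG75,G85}. Codes of distance six with about $5m/2$ checks and length about $q^{5m/6}$ are due to Dumer \cite{D95}, and we claim no novelty for Corollary \ref{cor:five}. Norm forms were used against collinear points in \cite{D95,YD04,LW10}. Lemma \ref{lem:sphere} is the construction of \cite{Y26}, which builds on Behrend \cite{B46}; Ruzsa \cite{R93} had earlier combined Behrend's sets with a parabola. Our contributions are the separate treatment of the two kinds of collinear dependences and the reduction at distance eight. We include proofs of the ingredients in the form that we need.

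\subsection{Organization of the paper}
Section 2 collects facts on Moore matrices, low-degree dependences, norm forms and spheres. In Section 3, we define interval direct sum systems, relate them to codes and construct them. The codes are derived in Section 4.

\section{Preliminary}
Throughout, $q$ is the alphabet size, $p$ is a prime and $\ell$ is a prime power. We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. Lines and planes are affine. We identify $\F_{\ell^m}$ with $\F_\ell^m$ by a fixed basis, and we use the convention $0^0=1$.

\subsection{Moore matrix}
For $z_1,\dots,z_s\in\F_{\ell^m}$, let
\[
M(z_1,\dots,z_s)=\begin{pmatrix}
z_1&z_2&\cdots&z_s\\
z_1^\ell&z_2^\ell&\cdots&z_s^\ell\\
\vdots&\vdots&\ddots&\vdots\\
z_1^{\ell^{s-1}}&z_2^{\ell^{s-1}}&\cdots&z_s^{\ell^{s-1}}
\end{pmatrix}.
\]
\begin{lemma}[{\cite[Lemma 3.51]{LN97}}]\label{lem:moore}
The matrix $M(z_1,\dots,z_s)$ is invertible exactly when $z_1,\dots,z_s$ are linearly independent over $\F_\ell$.
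\end{lemma}

\subsection{Dependences of low degree}
A \emph{dependence of degree $e$} in $\F_\ell^m$ consists of $w\ge1$ distinct points $P_1,\dots,P_w$ and coefficients $a_1,\dots,a_w\in\F_\ell^*$ such that $\sum_{i=1}^wa_if(P_i)=0$ for every polynomial $f$ over $\F_\ell$ of total degree at most $e$.

\begin{lemma}\label{lem:two}
A dependence of degree $2$ has $w\ge4$ points, and their affine span has dimension at most $w/2-1$.
\end{lemma}
\begin{proof}
Let $s$ be the dimension of the affine span. The space
\[
U=\{(f(P_1),\dots,f(P_w)):\ \deg f\le1\}\subseteq\F_\ell^w
\]
has dimension $s+1$. The bilinear form $\langle y,z\rangle=\sum_ia_iy_iz_i$ is nondegenerate, and $U\subseteq U^\perp$ by hypothesis. Hence, $2(s+1)\le w$. In particular $w\ge2$. As the points are distinct, this gives $s\ge1$ and so $w\ge4$.
\end{proof}

The next lemma is a standard fact of Cayley--Bacharach type.

\begin{lemma}\label{lem:three}
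If a dependence of degree $3$ in $\F_\ell^2$ has at most seven points, then they are collinear.
\end{lemma}
\begin{proof}
Suppose not. Let $\lambda=0$ be the equation of a line containing as many of the points as possible. The number of points off this line is at least one and at most five. With the coefficients $a_i\lambda(P_i)$, they form a dependence of degree $2$. By Lemma \ref{lem:two}, there are at least four of them and they are collinear. By maximality, the line $\lambda=0$ also contains at least four points. Thus $w\ge8$, a contradiction.
\end{proof}

\subsection{Norm forms}
\begin{lemma}\label{lem:norm}
Let $Q$ be a prime power, let $e,k\ge1$ and put $b=e(e+1)/2$. Then $\F_Q^k$ can be partitioned into at most $Q^{\lceil k/b\rceil}$ classes, none of which contains $e+1$ points of an $\F_Q$-line.
\end{lemma}
\begin{proof}
Identify $\F_Q^b$ with $\F_Q\times\F_{Q^2}\times\cdots\times\F_{Q^e}$, and let $N_j$ be the norm from $\F_{Q^j}$ to $\F_Q$. Define $f(x_1,\dots,x_e)=\sum_{j=1}^eN_j(x_j)$. For $T\in\F_Q$, we have
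\[
N_j(x_j+Tu_j)=\prod_{i=0}^{j-1}\big(x_j^{Q^i}+Tu_j^{Q^i}\big).
\]
The right side is a polynomial in $T$, of degree $j$ if $u_j\ne0$ and constant otherwise. If $u\ne0$ and $j$ is the largest index with $u_j\neq0$, then $f(x+Tu)$ is given by a polynomial of degree exactly $j$. Hence, $f$ takes each value at most $e$ times on every line.

Now embed $\F_Q^k$ linearly in $(\F_Q^b)^{\lceil k/b\rceil}$, and classify the points by the values of $f$ on the $\lceil k/b\rceil$ blocks. The direction of a line is nonzero in some block, so the line meets each class in at most $e$ points.
\end{proof}

\subsection{Spheres over number fields}
\begin{defn}\label{def:pattern}
Let $K,r\ge1$. A $(K,r)$-pattern in $\F_p^m$ is a set of $r+2$ points $x+c_iu$, with $u\ne0$ and distinct $c_1,\dots,c_{r+2}\in\F_p$, such that
\begin{equation}\label{eq:pattern}
\sum_{i=1}^{r+2}a_ic_i^j=0\qquad(0\le j\le r)
\end{equation}
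for some integers $a_i$ with $0<|a_i|\le K$.
\end{defn}

We use Chebotarev's theorem in the following form \cite{LO77}. If $L/\Q$ is a finite Galois extension and $\tau\in{\rm Gal}(L/\Q)$, then the unramified primes $p$ which lie below a prime of $L$ with Frobenius element $\tau$ have positive natural density.

\begin{lemma}[after \cite{Y26}]\label{lem:sphere}
Fix $K,r\ge1$. There are a constant $C\ge1$ and a set $\mP$ of primes of positive natural density with the following property. For all $p\in\mP$ and $m\ge2$, some subset of $\F_p^m$ of size at least $C^{-m}p^{m-2}$ contains no $(K,r)$-pattern.
\end{lemma}
\begin{proof}
We first show that only boundedly many ratios occur in patterns. The equations \eqref{eq:pattern} are invariant under affine substitutions, so we may assume that $c_1=0$ and $c_2=1$. Put
\[
f_j=a_2+\sum_{i=1}^ra_{i+2}Y_i^j\quad(1\le j\le r),\qquad\Delta=\prod_{1\le i<i'\le r}(Y_{i'}-Y_i).
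\]
Then $Y_i=c_{i+2}$ extends to a solution over $\F_p$ of the system
\begin{equation}\label{eq:system}
f_1=\cdots=f_r=Z\Delta-1=0.
\end{equation}
The Jacobian determinant of $(f_1,\dots,f_r)$ is $r!\,a_3\cdots a_{r+2}\Delta$. Hence, every complex solution of \eqref{eq:system} is isolated. So there are finitely many complex solutions, and they are algebraic since the system is defined over $\Q$. There are also finitely many tuples $(a_i)$. Choose a nonconstant $G\in\Z[T]$ without repeated roots which vanishes at the $Y_1$-coordinates of all these solutions. By the Nullstellensatz, for each tuple $(a_i)$, a nonzero integer multiple of a power of $G(Y_1)$ lies in the ideal of $\Z[Y_1,\dots,Y_r,Z]$ generated by the polynomials in \eqref{eq:system}. Reducing modulo $p$, we find that, for all large $p$, every pattern contains distinct points $x_1,x_2,x_3$ with
\begin{equation}\label{eq:ratio}
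x_3-x_1=\lambda(x_2-x_1),\qquad\lambda\in\F_p,\quad G(\lambda)=0.
\end{equation}

Next we choose the primes. Let $g$ be the leading coefficient of $G$, let $L\subseteq\CC$ be its splitting field, and put $E=L\cap\RR$. For each root $\theta$ of $G$, the number $g\theta$ lies in the ring of integers $\mO_L$. Let $\mP$ consist of the sufficiently large primes $p$ below a prime $\fP$ of $L$ whose Frobenius element is the restriction of complex conjugation. Thus, $\bar z\equiv z^p\pmod\fP$ for all $z\in\mO_L$, and reduction modulo $\fP$ gives a ring homomorphism $\pi$ from $\mO_E$ onto $\F_p$.

If $\lambda\in\F_p$ and $G(\lambda)=0$, then $g\lambda\equiv g\theta\pmod\fP$ for some root $\theta$. It follows that $g\bar\theta\equiv(g\theta)^p\equiv g\theta\pmod\fP$. As $p$ is large, the numbers $g\theta$ are distinct modulo $\fP$. Hence, $\theta$ is real and $\pi(g\theta)=g\lambda$.

Finally we build the set. Fix a $\Z$-basis $\omega_1,\dots,\omega_D$ of $\mO_E$. For a small constant $\eta>0$, put $H=\lfloor\eta p^{1/D}\rfloor$ and
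\[
\mB=\Big\{\sum_{i=1}^Dn_i\omega_i:\ n_i\in\Z,\ 0\le n_i<H\Big\}.
\]
For $\alpha,\beta,\gamma\in\mB$ and a real root $\theta$ of $G$, the elements
\begin{equation}\label{eq:small}
\beta-\alpha\quad\mbox{and}\quad g(\gamma-\alpha)-g\theta(\beta-\alpha)
\end{equation}
of $\mO_E$ have norm $O(H^D)$. Choose $\eta$ so that these norms are less than $p$ in absolute value. The norm of an element of $\ker\pi$ is divisible by $p$. Therefore, an element of the form \eqref{eq:small} lies in $\ker\pi$ only if it is zero. In particular, $\pi$ is injective on $\mB$.

For $v\in\mB^m$, the coordinates of $v_1^2+\cdots+v_m^2$ in our basis are integers of size $O(mH^2)$. So this function takes at most $(C_1mH^2)^D$ values, where $C_1$ is a constant. A largest level set $W\subseteq\mB^m$ lies on a sphere in $\RR^m$. Since $H\ge\eta p^{1/D}/2$ for large $p$, we have
\[
|\pi(W)|=|W|\ge\frac{H^{D(m-2)}}{(C_1m)^D}\ge C^{-m}p^{m-2}
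\]
for a suitable constant $C$. Suppose that distinct points $x_i=\pi(w_i)$ with $w_i\in W$ satisfy \eqref{eq:ratio}, and let $\theta$ be the real root attached to $\lambda$. Every coordinate of $g(w_3-w_1)-g\theta(w_2-w_1)$ has the form \eqref{eq:small} and lies in $\ker\pi$, so it is zero. Then $w_1,w_2,w_3$ are three distinct collinear points on a real sphere, which is impossible. Hence, $\pi(W)$ contains no pattern.
\end{proof}

\section{Interval direct sum system}
\begin{defn}\label{def:system}
Let $2\le q\le p$. For $\bv\in\F_p^R$, we call $\{{\bf 0},\bv,\dots,(q-1)\bv\}$ the interval of $\bv$. The intervals of $\bv_1,\dots,\bv_n$ form an interval direct sum system $\IS_p(n,R,q,h)$ if, for every $I\subseteq[n]$ with $|I|\le h$, the $q^{|I|}$ sums $\sum_{i\in I}u_i\bv_i$ with $0\le u_i<q$ are distinct.
\end{defn}

\begin{rmk}\label{rmk:1}
Equivalently, there is no relation $\sum_{i\in I}a_i\bv_i={\bf 0}$ with $1\le|I|\le h$ and integers $0<|a_i|\le q-1$. For $q=p$, this is a subspace direct sum system of \cite{LX21} with one-dimensional subspaces. We will take $p$ much larger than $q$. Note that deleting vectors from a system leaves a system.
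\end{rmk}

\subsection{Bounds}
A system gives a code whose redundancy depends only on the size $p^R$ of the ambient space.

\begin{lemma}\label{lem:code}
If a system $\IS_p(n,R,q,h)$ exists, then $\rho_q(n,h+1)\le R\log_qp$.
\end{lemma}
\begin{proof}
Consider the map $u\mapsto\sum_{i=1}^nu_i\bv_i$ from $\{0,\dots,q-1\}^n$ to $\F_p^R$. By Remark \ref{rmk:1}, two distinct words with the same image differ in more than $h$ positions. Some fiber has at least $q^n/p^R$ words.
\end{proof}

\begin{cor}[Hamming bound]
Every system $\IS_p(n,R,q,h)$ satisfies
\[
p^R\ge\sum_{i=0}^{\lfloor h/2\rfloor}\binom ni(q-1)^i.
\]
\end{cor}
\begin{proof}
Apply the usual Hamming bound to the code of Lemma \ref{lem:code}.
\end{proof}

\subsection{Construction}
Let $t\ge2$, let $m=2k$ with $k\ge t$, and put $F=\F_{\ell^m}$. For $x\in F$, define
\begin{equation}\label{eq:psi}
\psi_t(x)=\big(1,\ x,\ x^{1+\ell^k},\ x^{1+\ell^{k+1}},\ \dots,\ x^{1+\ell^{k+t-1}}\big).
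\end{equation}
The third entry lies in the subfield $\F_{\ell^k}$. Hence, $\psi_t$ takes values in an $\F_\ell$-space of dimension
\[
1+m+k+(t-1)m=\Big(t+\frac12\Big)m+1.
\]
The following theorem says that, on a few locators, these checks imply all quadratic checks.

\begin{theorem}\label{thm:quadratic}
Let $\ell$ be odd and $1\le w\le2t+1$. Suppose that $\sum_{i=1}^wa_i\psi_t(x_i)={\bf 0}$, where $x_1,\dots,x_w\in F$ are distinct and $a_i\in\F_\ell^*$. Then the $x_i$ and $a_i$ form a dependence of degree $2$ in $\F_\ell^m$.
\end{theorem}
\begin{proof}
The first two entries of \eqref{eq:psi} give $\sum_ia_i=0$ and $\sum_ia_ix_i=0$. This handles polynomials of degree at most one, and shows that $w\ge2$. Regard the $x_i$ as column vectors in $\F_\ell^m$. It remains to prove that the symmetric matrix $S=\sum_ia_ix_ix_i^T$ is zero.

Equip $\F_\ell^w$ with the form $\langle y,z\rangle=\sum_ia_iy_iz_i$, and let $\bone$ be the all-one vector. Then $S$ is the Gram matrix of the rows of the $m\times w$ matrix $(x_1,\dots,x_w)$. These rows lie in $\bone^\perp$, which has dimension $w-1$ and contains $\bone$ in its radical. Hence, the rank $s$ of $S$ satisfies $s\le w-2\le2t-1$.

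Suppose that $s\ge1$. Since $\ell$ is odd, we can write $S=\sum_{j=1}^sb_jy_jy_j^T$ with $b_j\in\F_\ell^*$ and with $y_1,\dots,y_s\in F$ linearly independent over $\F_\ell$. For $0\le\nu\le m$, the map $(x,x')\mapsto x\cdot(x')^{\ell^\nu}$ is $\F_\ell$-bilinear, so its value is a linear function of the matrix $x(x')^T$. Applying this function to the two expressions for $S$, we get
\[
\sigma_\nu:=\sum_{i=1}^wa_ix_i^{1+\ell^\nu}=\sum_{j=1}^sb_jy_j^{1+\ell^\nu}.
\]
By hypothesis, $\sigma_\nu=0$ for $k\le\nu\le k+t-1$. Moreover, $\sigma_{m-\nu}=\sigma_\nu^{\ell^{m-\nu}}$. Thus, $\sigma_\nu$ vanishes for the $2t-1$ consecutive indices $k-t+1\le\nu\le k+t-1$.

Put $z_j=y_j^{\ell^{k-t+1}}$. These elements are again linearly independent over $\F_\ell$. As $s\le2t-1$, we have
\[
M(z_1,\dots,z_s)\,(b_1y_1,\dots,b_sy_s)^T=(\sigma_{k-t+1},\dots,\sigma_{k-t+s})^T={\bf 0}.
\]
This contradicts Lemma \ref{lem:moore}. Therefore $S=0$.
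\end{proof}

\begin{cor}\label{cor:five}
In Theorem \ref{thm:quadratic}, let $t=2$. Then $w\in\{4,5\}$, and $x_i=x+c_iu$ for some $x\in F$, $u\in F^*$ and distinct $c_i\in\F_\ell$ with $\sum_ia_ic_i^j=0$ for $j=0,1,2$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:two}, we have $w\ge4$ and the points lie on a line $x+\F_\ell u$. Choose an affine function $f$ on $\F_\ell^m$ with $f(x+cu)=c$ for all $c\in\F_\ell$, and apply the dependence to $1$, $f$ and $f^2$.
\end{proof}

With six or seven locators, Lemma \ref{lem:two} only gives a plane. We therefore add one cubic check and define
\[
\varphi(x)=\big(\psi_3(x),\ x^3\big).
\]
It takes values in an $\F_\ell$-space of dimension $9m/2+1$.

\begin{theorem}\label{thm:seven}
Assume that ${\rm Char}(\F_\ell)>3$, $k\ge4$ and $3\nmid k$. Suppose that $\sum_{i=1}^wa_i\varphi(x_i)={\bf 0}$, where $1\le w\le7$, the $x_i\in F$ are distinct and $a_i\in\F_\ell^*$. Then we have
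\begin{itemize}
\item[{\rm (i)}] $w\ge5$, and all the $x_i$ lie on one $\F_{\ell^2}$-line.
\item[{\rm (ii)}] If $w=5$, then $x_i=x+c_iu$ for some $x\in F$, $u\in F^*$ and distinct $c_i\in\F_\ell$ with $\sum_ia_ic_i^j=0$ for $0\le j\le3$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:quadratic}, we have a dependence of degree $2$. The coordinates of $x^2$ are quadratic forms in the coordinates of $x$, so $\sum_ia_ix_i^2=0$. Together with the checks $1$, $x$ and $x^3$, this gives
\begin{equation}\label{eq:moments}
\sum_{i=1}^wa_i(x_i-x)^j=0\qquad(x\in F,\ 0\le j\le3).
\end{equation}
A Vandermonde determinant now shows that $w\ge5$. If $w=5$, then the points lie on an $\F_\ell$-line by Lemma \ref{lem:two}, and \eqref{eq:moments} gives (ii).

To finish (i), we may assume that the points do not lie on an $\F_\ell$-line. By Lemma \ref{lem:two}, they span a plane. Write
\[
x_i=x+c_iu+e_iv,
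\]
where $u,v\in F$ are linearly independent over $\F_\ell$ and the points $(c_i,e_i)\in\F_\ell^2$ are distinct and not collinear. The two coordinates on this plane extend to affine functions on $\F_\ell^m$. Hence, the points $(c_i,e_i)$ with the coefficients $a_i$ form a dependence of degree $2$. Consider the cubic form
\[
\Gamma(U,V)=\sum_{i=1}^wa_i(c_iU+e_iV)^3\in\F_\ell[U,V].
\]
Its coefficients are $\binom3j\sum_ia_ic_i^{3-j}e_i^j$ for $0\le j\le3$, and the binomial factors are nonzero in $\F_\ell$. If $\Gamma$ were the zero polynomial, then we would have a dependence of degree $3$, contrary to Lemma \ref{lem:three}.

So $\Gamma(1,V)$ is a nonzero polynomial of degree at most three. By \eqref{eq:moments}, $\Gamma(u,v)=0$, that is, $v/u$ is a root of this polynomial. The degree of $v/u$ over $\F_\ell$ is thus at most three, and it divides $m$. Since $3\nmid m$, we get $v/u\in\F_{\ell^2}$. Hence, all the points lie on the line $x+\F_{\ell^2}u$.
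\end{proof}

We now take $\ell=p$ and choose locators on which none of these relations can occur.

\begin{theorem}\label{thm:systems}
Fix $q\ge2$ and $h\in\{5,7\}$. There are a constant $C\ge1$ and a set $\mP$ of primes of positive natural density such that the following holds for all $p\in\mP$ and all positive $m\equiv10\pmod{30}$.
\begin{itemize}
\item[{\rm (i)}] If $h=5$, then a system $\IS_p(n,5m/2+1,q,5)$ exists for every $n\le C^{-m}p^{9m/10-4}$.
\item[{\rm (ii)}] If $h=7$, then a system $\IS_p(n,9m/2+1,q,7)$ exists for every $n\le C^{-m}p^{14m/15-4}$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:sphere} with $K=q-1$ and $r=(h-1)/2$, and remove from $\mP$ the primes $p\le\max\{q,3\}$. Then integers with $0<|a_i|\le K$ are nonzero in $\F_p$. Let $X_0\subseteq\F_p^m=F$ be a set with no $(K,r)$-pattern and $|X_0|\ge C^{-m}p^{m-2}$. Note that $k=m/2\ge5$ and $3\nmid k$.

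(i) Apply Lemma \ref{lem:norm} to $\F_p^m$ with $e=4$ and $b=10$. Intersecting $X_0$ with a suitable class, we obtain a set $X\subseteq X_0$ with no five collinear points and
\[
|X|\ge|X_0|\,p^{-m/10}\ge C^{-m}p^{9m/10-2}.
\]
Consider the vectors $\psi_2(x)$ for $x\in X$. Suppose that $w\le5$ of them satisfy a relation as in Remark \ref{rmk:1}. By Corollary \ref{cor:five}, either $w=4$ and the locators form a $(K,2)$-pattern, or $w=5$ and they are collinear. The set $X$ allows neither. So these vectors form the required system.

(ii) View $F$ as a $k$-dimensional space over $\F_{p^2}$, and apply Lemma \ref{lem:norm} with $Q=p^2$, $e=5$ and $b=15$. There are at most $p^{2\lceil k/15\rceil}\le p^{m/15+2}$ classes. Hence, there is a set $X\subseteq X_0$ with no six points on an $\F_{p^2}$-line and
\[
|X|\ge C^{-m}p^{14m/15-4}.
\]
Consider the vectors $\varphi(x)$ for $x\in X$, and a relation on $w\le7$ of them as in Remark \ref{rmk:1}. By Theorem \ref{thm:seven}, either $w=5$ and the locators form a $(K,3)$-pattern, or $w\ge6$ and they lie on an $\F_{p^2}$-line. Again both cases are excluded.
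\end{proof}

\section{Codes of distance six and eight}
In this section, we turn the systems of Section 3 into codes, first over arbitrary alphabets and then as linear codes.

\subsection{Codes over arbitrary alphabets}
\begin{theorem}\label{thm:main}
For every fixed integer $q\ge2$, as $n\to\infty$, we have
\begin{itemize}
\item[{\rm (i)}] $\rho_q(n,6)\le\frac{25}9\log_qn+O_q\big(\sqrt{\log n}\big)$;
\item[{\rm (ii)}] $\rho_q(n,8)\le\frac{135}{28}\log_qn+O_q\big(\sqrt{\log n}\big)$.
\end{itemize}
In particular, $c(q,6)\le25/9<3$ and $c(q,8)\le135/28<5$.
\end{theorem}
\begin{proof}
Put $(h,\alpha,\beta)=(5,\frac9{10},\frac52)$ for (i), and $(h,\alpha,\beta)=(7,\frac{14}{15},\frac92)$ for (ii). Let $C$ and $\mP$ be given by Theorem \ref{thm:systems}. For large $n$, choose $m\equiv10\pmod{30}$ with $\sqrt{\log n}\le m<\sqrt{\log n}+30$, and put
\[
y=(C^mn)^{1/(\alpha m-4)}.
\]
Then $y\to\infty$. As $\mP$ has positive natural density, it contains a prime $p\in[y,2y]$ once $n$ is large. This prime satisfies $C^{-m}p^{\alpha m-4}\ge n$, so a system $\IS_p(n,\beta m+1,q,h)$ exists. By Lemma \ref{lem:code},
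\begin{align*}
\rho_q(n,h+1)\log q&\le(\beta m+1)\left(\frac{\log n+m\log C}{\alpha m-4}+\log2\right)\\
&=\frac\beta\alpha\log n+O_q\left(\frac{\log n}m+m\right).
\end{align*}
The error term is $O_q(\sqrt{\log n})$. The ratio $\beta/\alpha$ equals $25/9$ in (i) and $135/28$ in (ii).
\end{proof}

\begin{rmk}
The gap between $25/9$ and $5/2$ comes entirely from Lemma \ref{lem:norm}. Suppose that, for some $\alpha>9/10$ and all large $p$ and $m$, the space $\F_p^m$ had a subset of size $p^{(\alpha-o(1))m}$ with no five collinear points. Intersecting $X_0$ with a random translate of it would then give $c(q,6)\le5/(2\alpha)$.
\end{rmk}

\subsection{Linear codes}
A linear code has to exclude relations with arbitrary coefficients, so Lemma \ref{lem:sphere} is no longer available. At distance eight, norm forms alone still improve on \cite{YD04}.

\begin{theorem}\label{thm:linear}
Let $q$ be a prime power with ${\rm Char}(\F_q)>3$. For all large $n$, there is a $q$-ary linear code of length $n$, minimum distance at least $8$ and redundancy at most $5\log_qn+O(1)$.
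\end{theorem}
\begin{proof}
Take $\ell=q$. Let $k$ be the least positive integer with $k\equiv10\pmod{30}$ and $q^{9k/5}\ge n$, and put $m=2k$. Then $k<\frac59\log_qn+30$. By Lemma \ref{lem:norm} with $Q=q^2$ and $e=4$, some subset of $F=\F_{q^m}$ of size at least $q^{2k-k/5}\ge n$ has no five points on an $\F_{q^2}$-line. Choose distinct $x_1,\dots,x_n$ in this subset, and use $\varphi(x_1),\dots,\varphi(x_n)$ as the columns of a parity-check matrix over $\F_q$. By Theorem \ref{thm:seven}(i), any seven columns are linearly independent. The number of rows is $9k+1<5\log_qn+271$.
\end{proof}

\end{document}
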